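\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Canonical rings of $\partial\bar\partial$-manifolds]
{On canonical rings of $\partial\bar\partial$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\ddb}{\partial\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the $\partial\bar\partial$-lemma does not imply the
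finite generation of the canonical ring. There are balanced
counterexamples in every dimension at least five. In dimension six
there is one whose rational cohomology algebra, with its Hodge
structure, is that of a projective manifold. We also show that, up to
a Veronese subring, every section ring of a projective manifold is the
canonical ring of a balanced $\partial\bar\partial$-manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study the canonical ring
$$R(X,K_X)=\bigoplus_{m\geq 0}H^0(X,mK_X)$$
of a compact complex manifold $X$ which satisfies the $\ddb$-lemma.
This ring is finitely generated when $X$ is projective (\cite{bchm})
and, more generally, when $X$ is in Fujiki's class $\mathcal C$
(\cite{fujino-some}). On the other hand, Wilson \cite{wilson} found a
compact complex fourfold for which it is not. Manifolds in class
$\mathcal C$ satisfy the $\ddb$-lemma and carry balanced metrics
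(\cite{dgms}, \cite{ab}), and these two properties are the usual
substitutes for a K\"ahler metric. So it is natural to ask whether
they are enough for finite generation. Our main theorem says that they
are not.

\begin{thm}[see Section \ref{sec-five}]\label{main}
Let $n$ and $\kappa$ be integers with $2\leq\kappa\leq n-3$. Then
there is a compact complex manifold $X$ of dimension $n$ with the
following properties{\em:}
\begin{itemize}
\item[(a)] $X$ satisfies the $\ddb$-lemma and is balanced,
\item[(b)] $K_X$ is nef and $\kappa(X)=\nu(X,K_X)=\kappa$,
\item[(c)] $K_X$ is not semi-ample, and
\item[(d)] $R(X,K_X)$ is not finitely generated.
\end{itemize}
\end{thm}

To our knowledge, these are the first $\ddb$-manifolds whose canonical
rings are not finitely generated. Kawamata \cite{kawamata} proved that
a nef and abundant canonical divisor is semi-ample, and this also
holds for compact K\"ahler manifolds (see \cite{nakayama} and
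\cite{fujino-kawamata}). By (b) and (c), his theorem does not extend
to $\ddb$-manifolds either.

One may hope to recover finite generation by also requiring the hard
Lefschetz theorem and the Hodge--Riemann relations for some cohomology
class. The next theorem rules this out. In fact, no property of the
cohomology algebra and its Hodge structure which holds for all
projective manifolds can be sufficient.

\begin{thm}[see Section \ref{sec-six}]\label{cohom}
There are a balanced $\ddb$-manifold $X$ and a projective manifold
$P$, both of dimension six, such that
\begin{itemize}
\item[(a)] there is an isomorphism of graded algebras
$H^*(P,\Q)\simeq H^*(X,\Q)$ which preserves the Hodge decompositions
and the integrals of top degree classes, and
\item[(b)] $R(X,K_X)$ is not finitely generated.
\end{itemize}
\end{thm}

If we allow the dimension to grow, then we can prescribe the canonical
ring.

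\begin{thm}[see Section \ref{sec-all}]\label{universal}
Let $Y$ be a projective manifold of dimension $n\geq 1$ and let $L$ be
any line bundle on $Y$. Then there is a balanced $\ddb$-manifold $X$
of dimension $5n$ with an isomorphism of graded rings
$$R(X,K_X)\simeq\bigoplus_{m\geq 0,\ m\ \mathrm{even}}H^0(Y,mL).$$
\end{thm}

Two limitations should be mentioned. We do not know whether there is a
counterexample in dimension four, and all our examples have infinite
fundamental groups.

\begin{say}[Motivation]
By the canonical bundle formula of Fujino and Mori \cite{fm}, a
Veronese subring of the canonical ring of a projective manifold is a
section ring of a big divisor $K_S+\Delta+M$ on the base $S$ of the
Iitaka fibration. Here $(S,\Delta)$ is klt and the moduli part $M$ is
nef. Since $M$ is nef, it can be absorbed into the boundary, and
\cite{bchm} applies. We use the formula in the opposite direction.
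Given a divisor $L$ on $S$, we write
$$L\sim_{\Q}K_S+\tfrac12D+M,$$
where $M$ is very negative and $D$ is a smooth divisor. We realize $M$
by a family of complex tori and $\frac12D$ by double fibers. The
difficulty is to do this without destroying the Hodge decomposition.
We overcome it by giving the family a monodromy along an elliptic
curve. Only the bottom and the top cohomology groups of the fibers then
contribute to the cohomology of the family, while $M$ changes only by
a line bundle of order two.
\end{say}

\begin{say}[Background]
Non-K\"ahler families of tori over $\PP^1$ with negative Hodge bundle
go back to Blanchard \cite{blanchard} (see also \cite{atiyah} and
\cite{sommese}). The idea of combining such a family with a double
cover and Zariski's example \cite{zariski} is due to Wilson
\cite{wilson} (see also \cite{fujino-some}). In these classical
families the lattice is constant. The first cohomology of a fiber then
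extends to the total space although its holomorphic $1$-forms do not,
so the Hodge decomposition fails.

Suspensions of automorphisms over an elliptic curve appear in
\cite{nakamura} and \cite{magnusson}. The observation that a general
choice of the elliptic curve can force the $\ddb$-lemma comes from the
study of Nakamura's solvmanifolds in \cite{kasuya} and \cite{ak}.
Integral matrices with one real and two non-real eigenvalues were used
by Inoue \cite{inoue}, and logarithmic transformations are due to
Kodaira \cite{kodaira}. The main new step here is Theorem
\ref{thm-ddbar}, where we suspend a whole non-K\"ahler family of tori.
\end{say}

The paper is organized as follows. Section \ref{sec-pre} contains a
criterion for the $\ddb$-lemma and the known results that we use. In
Section \ref{sec-tori}, we treat families of tori and their
logarithmic transformations. In Section \ref{sec-basic}, we construct
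the basic family and prove the $\ddb$-lemma for it. Sections
\ref{sec-five}, \ref{sec-six}, and \ref{sec-all} contain the proofs of
the three theorems above.

\begin{notation}
We often write line bundles additively. For a line bundle $L$ on $X$,
we put $R(X,L)=\bigoplus_{m\geq0}H^0(X,mL)$ and
$$\nu(X,L)=\max\{k\,;\ c_1(L)^k\neq0\ \text{in}\ H^{2k}(X,\R)\}.$$
We say that $L$ is nef if, for a Hermitian form $\omega$ and every
$\varepsilon>0$, it has a smooth metric of curvature at least
$-\varepsilon\omega$. This is the usual notion on projective
manifolds, and it is preserved by pull-backs. We write
$h^{p,q}(X)=\dim H^q(X,\Omega^p_X)$, and $b(X)$ is the sum of the Betti
numbers $b_k(X)$. Projective bundles parametrize lines.
\end{notation}

All manifolds in this paper are complex and connected.

\section{Preliminaries}\label{sec-pre}

We begin with the two properties in Theorem \ref{main} (a).

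\begin{defn}
Let $X$ be a compact manifold of dimension $n$. We say that $X$
satisfies the {\em $\ddb$-lemma}, or is a {\em $\ddb$-manifold}, if
every $d$-exact form which is $\partial$-closed and
$\bar\partial$-closed is $\ddb$-exact. We say that $X$ is
{\em balanced} if it has a Hermitian form $\omega$ with
$d\omega^{n-1}=0$.
\end{defn}

Let $F^pH^k\subset H^k(X,\C)$ be the filtration induced by the
Fr\"olicher spectral sequence.

\begin{thm}[{\cite[(5.21)]{dgms}}]\label{dgms}
A compact manifold $X$ satisfies the $\ddb$-lemma if and only if its
Fr\"olicher spectral sequence degenerates at $E_1$ and
$$H^k(X,\C)=F^pH^k\oplus\overline{F^{k-p+1}H^k}$$
for all $p$ and $k$.
\end{thm}

We will use it in the following form.

\begin{lem}\label{criterion}
Let $X$ be a compact manifold. Let $\cH^{p,q}$ be vector spaces of
$d$-closed $(p,q)$-forms on $X$ such that
\begin{itemize}
\item[(1)] $\overline{\cH^{p,q}}=\cH^{q,p}$,
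\item[(2)] $\bigoplus_{p,q}\cH^{p,q}\to H^*(X,\C)$ is injective, and
\item[(3)] $h^{p,q}(X)\leq\dim\cH^{p,q}$ for all $p$ and $q$.
\end{itemize}
Then $X$ satisfies the $\ddb$-lemma, and the map in {\em(2)} is
bijective.
\end{lem}

\begin{proof}
We have
$$b_k(X)\geq\sum_{p+q=k}\dim\cH^{p,q}\geq\sum_{p+q=k}h^{p,q}(X)
\geq b_k(X).$$
Hence the spectral sequence degenerates, $h^{p,q}(X)=\dim\cH^{p,q}$,
and the map in (2) is bijective. The space $F^pH^k$ contains
$\bigoplus_{r\geq p}\cH^{r,k-r}$ and has the same dimension, so the two
are equal. We conclude by (1) and Theorem \ref{dgms}.
\end{proof}

\begin{say}[Known results]\label{known}
We need the following facts.
\begin{itemize}
\item[(1)] The blow-up of a $\ddb$-manifold along a disjoint union of
submanifolds which satisfy the $\ddb$-lemma is a $\ddb$-manifold
(\cite{astt}, \cite{stelzig}).
\item[(2)] A compact manifold of dimension $n$ is balanced if and only
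if it has a closed strictly positive $(n-1,n-1)$-form. Products of
balanced manifolds are balanced (\cite{michelsohn}), and so are their
blow-ups along submanifolds (\cite{ab}).
\item[(3)] Products of $\ddb$-manifolds are $\ddb$-manifolds. This
follows from Theorem \ref{dgms} and the K\"unneth formula for Dolbeault
cohomology.
\item[(4)] If $L$ is a nef and big line bundle on a projective manifold
$S$, then $R(S,L)$ is finitely generated if and only if $L$ is
semi-ample (\cite[Theorem 2.3.15]{lazarsfeld}).
\item[(5)] Veronese subrings of a finitely generated graded
$\C$-algebra are finitely generated.
\end{itemize}
\end{say}

\section{Families of complex tori}\label{sec-tori}

\begin{defn}[Family of tori]\label{def-family}
Let $S$ be a projective manifold of positive dimension and let $\Gamma$
be a local system of free abelian groups of rank $2m$ on $S$. Let
$\cF\subset\Gamma\otimes\cO_S$ be a holomorphic subbundle such that
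$$\Gamma_s\otimes\C=\cF_s\oplus\overline{\cF_s}$$
for every $s\in S$. We put $\cQ=(\Gamma\otimes\cO_S)/\cF$. Then
$\Gamma_s\otimes\R\to\cQ_s$ is bijective, and $V=\cQ/\Gamma$ is a
compact manifold. We call $f:V\to S$ the {\em family of tori} defined
by $(\Gamma,\cF)$.
\end{defn}

\begin{say}[Basic properties]\label{basic}
The map $f$ is a submersion, and its zero section has normal bundle
$\cQ$. There is an exact sequence
\begin{equation}\label{eq-omega}
0\to f^*\Omega^1_S\to\Omega^1_V\to f^*\cQ^*\to0.
\end{equation}
Therefore
\begin{equation}\label{eq-canonical}
K_V=f^*(K_S-\det\cQ).
\end{equation}
By the Hodge theory of a torus, $R^1f_*\cO_V$ is the quotient of
$\Gamma^*\otimes\cO_S$ by $\cQ^*$, and
\begin{equation}\label{eq-direct}
R^jf_*\cO_V\simeq\textstyle\bigwedge^j\cF^*.
\end{equation}

As a real manifold, $V$ is the flat bundle $(\Gamma\otimes\R)/\Gamma$.
Its horizontal leaves are complex submanifolds, because flat sections
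of $\Gamma\otimes\R$ give holomorphic sections of $\cQ$. Thus the
tangent bundle of $V$ is the $C^\infty$ direct sum of two complex
subbundles, the horizontal one and the vertical one. A smooth section of
$\bigwedge^k\Gamma^*\otimes\R$ defines a $k$-form on $V$ which kills
horizontal vectors, and this form is closed if the section is flat. In
particular, the positive generator of $\bigwedge^{2m}\Gamma^*$ defines a
closed real form $\Theta$ of type $(m,m)$. It has integral one on every
fiber and satisfies $\Theta\wedge\Theta=0$. We call it the {\em fiber
volume form}.
\end{say}

\begin{lem}\label{balanced}
The total space $V$ of a family of tori is balanced.
\end{lem}

\begin{proof}
Let $\omega_S$ be a K\"ahler form on $S$ and put $l=\dim S$. A Hermitian
metric on $\cQ$ gives a smooth section of
$\bigwedge^2\Gamma^*\otimes\R$. The associated form $\theta$ on $V$ has
type $(1,1)$ and is positive on the fibers. The form
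$$\Psi=f^*\omega_S^{l}\wedge\theta^{m-1}
+f^*\omega_S^{l-1}\wedge\Theta$$
is strictly positive, as we see by diagonalizing $\omega_S$ and $\theta$
at a point. In flat coordinates, the coefficients of $\theta$ are
functions on $S$. Hence $f^*\omega_S^l\wedge d\theta=0$, and $\Psi$ is
closed.
\end{proof}

By a {\em section of order two} we mean a non-zero global section of
$\frac12\Gamma/\Gamma$. Translation by such a section is an involution
of $V$ over $S$ without fixed points.

\begin{lem}\label{bound}
For a family of tori $f:V\to S$, we have
$$h^{p,q}(V)\leq\sum_{a+b=p}\ \sum_{i+j=q}
\dim H^i\bigl(S,\Omega^a_S\otimes\textstyle\bigwedge^b\cQ^*\otimes
\bigwedge^j\cF^*\bigr).$$
The translation $t$ by a section of order two acts trivially on
$H^q(V,\Omega^p_V)$ and on $H^k(V,\C)$.
\end{lem}

\begin{proof}
By \eqref{eq-omega}, the sheaf $\Omega^p_V$ has a filtration with graded
pieces $f^*(\Omega^a_S\otimes\bigwedge^b\cQ^*)$, where $a+b=p$. The
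Leray spectral sequences of these pieces and \eqref{eq-direct} give the
inequality. The translation $t$ preserves the filtration and acts
trivially on $\Omega^1_S$, $\cQ^*$, and $R^jf_*\cO_V$. So it acts
unipotently on $H^q(V,\Omega^p_V)$, and hence on $H^k(V,\C)$ by the
Fr\"olicher spectral sequence. A unipotent involution of a complex
vector space is the identity.
\end{proof}

The next proposition adds a boundary $\frac12D$ to the formula
\eqref{eq-canonical} without affecting the $\ddb$-lemma.

\begin{prop}[Logarithmic transformation]\label{logtr}
Let $f:V\to S$ be a family of tori with a section of order two. Let $N$
be a line bundle on $S$, let $D\in|2N|$ be a non-zero smooth divisor,
and let $\pi:B\to S$ be the associated double cover. We put
$$L=K_S+N-\det\cQ.$$
Then $V_B=V\times_SB$ is an \'etale double cover of a compact manifold
$X$ with a holomorphic map $h:X\to S$ such that
\begin{itemize}
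\item[(1)] $h_*\cO_X=\cO_S$ and $2K_X=h^*(2L)$,
\item[(2)] $h^*:H^*(S,\R)\to H^*(X,\R)$ is injective,
\item[(3)] $X$ is balanced, and
\item[(4)] if $V$ satisfies the $\ddb$-lemma, then so does $X$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\sigma$ be the covering involution of $w:V_B\to V$ and let $t$ be
the translation by the section of order two. They commute. The
involution $\iota=\sigma t$ has no fixed points, because it preserves a
fiber of $V_B\to B$ only over $D$, where it acts by $t$. We put
$X=V_B/\langle\iota\rangle$ and let $h:X\to S$ be the induced map.

(1) The sheaf $h_*\cO_X$ is the invariant part of $\pi_*\cO_B$, which is
$\cO_S$. Pull-back of forms gives an isomorphism
$$w^*(2K_V+f^*D)\simeq2K_{V_B},$$
which is equivariant for both $\sigma$ and $t$. The isomorphism
\eqref{eq-canonical} is equivariant for $t$. Therefore $2K_{V_B}$ is
$\iota$-equivariantly isomorphic to the pull-back of $2L$ from $S$, and
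this isomorphism descends to $X$.

(2) The zero section of $V_B$ gives a map $B\to X$ whose composition
with $h$ is $\pi$, and $\pi^*$ is injective.

(3) By Lemma \ref{balanced}, the manifold $V_B$ has a form $\Psi$ as in
\ref{known} (2). The form $\Psi+\iota^*\Psi$ descends to $X$.

(4) The Fr\"olicher spectral sequence of $X$ is the $\iota$-invariant
part of that of $V_B$. Near the ramification divisor, $w$ has the form
$(x_1,x_2,\dots)\mapsto(x_1^2,x_2,\dots)$, so
$(w_*\Omega^p_{V_B})^\sigma=\Omega^p_V$. Hence $w^*$ identifies the
Fr\"olicher spectral sequence of $V$ with the $\sigma$-invariant part of
that of $V_B$, from $E_1$ on. By Lemma \ref{bound}, the involutions
$\iota$ and $\sigma$ act in the same way on the Dolbeault and de Rham
cohomology of $V_B$. Thus $h^{p,q}(X)=h^{p,q}(V)$. Moreover, $H^k(X,\C)$
and $H^k(V,\C)$ are the same subspace of $H^k(V_B,\C)$, with the same
filtration and the same real structure. We conclude by Theorem
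\ref{dgms}.
\end{proof}

\section{Negative moduli parts and the $\partial\bar\partial$-lemma}
\label{sec-basic}

In this section, we construct the family from which all our examples
are made.

\begin{say}[A cubic unit]
Let $A\in\operatorname{GL}_3(\Z)$ be the companion matrix of
$$\chi(x)=x^3-x^2+x+1.$$
Since $\chi(1)=2$ and $\chi(-1)=-2$, this polynomial is irreducible over
$\Q$. Its derivative is positive on $\R$. So it has one real root
$\alpha\in(-1,0)$ and two non-real roots $\beta$ and $\bar\beta$, with
$$\alpha\beta\bar\beta=\det A=-1.$$
\end{say}

\begin{lem}\label{unit}
For integers $a$, $b$, and $c$, we have
$\alpha^a\beta^b\bar\beta^c=1$ if and only if $a=b=c$ and this integer
is even.
\end{lem}

\begin{proof}
Assume that $\alpha^a\beta^b\bar\beta^c=1$. Since
$|\alpha|=|\beta|^{-2}\neq1$, taking absolute values gives $2a=b+c$. If
we first apply an element of the Galois group which sends $\beta$ to
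$\alpha$, then we get $2b=a+c$ in the same way. Hence $a=b=c$. When
$a=b=c$, the product equals $(-1)^a$.
\end{proof}

\begin{say}[A family over $\PP^1$]
We put $\Gamma_0=\Z^3\otimes\Z^2$ and $g=A\otimes1$. We choose
eigenvectors $v_\alpha,v_\beta,v_{\bar\beta}\in\C^3$ of $A$ with
$\overline{v_\alpha}=v_\alpha$ and $\overline{v_\beta}=v_{\bar\beta}$.
For $z=[z_0:z_1]\in\PP^1$, we define three lines in $\Gamma_0\otimes\C$:
\begin{align*}
\cF_{\alpha,z}&=\C\,v_\alpha\otimes(1,\sqrt{-1}),\\
\cF_{\beta,z}&=\C\,v_\beta\otimes(z_0,z_1),\\
\cF_{\bar\beta,z}&=\C\,v_{\bar\beta}\otimes(-z_1,z_0).
\end{align*}
The vectors $(z_0,z_1)$ and $(-\bar z_1,\bar z_0)$ are linearly
independent, since their determinant is $|z_0|^2+|z_1|^2$. It follows
that the sum of the three lines is complementary to its conjugate. So
we obtain a family $T\to\PP^1$ of three-dimensional tori with constant
lattice $\Gamma_0$.

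For $\lambda\in\{\alpha,\beta,\bar\beta\}$, we put
$\cQ_\lambda=(v_\lambda\otimes\cO_{\PP^1}^{\oplus2})/\cF_\lambda$. Then
$$\cQ_\alpha\simeq\cO_{\PP^1},\qquad
\cQ_\beta\simeq\cQ_{\bar\beta}\simeq\cO_{\PP^1}(1).$$
The map $g$ acts on $\cF_\lambda$ and $\cQ_\lambda$ by multiplication by
$\lambda$. Hence it induces a holomorphic automorphism of $T$ over
$\PP^1$.
\end{say}

\begin{say}[Suspension]\label{suspension}
We fix a transcendental real number $0<\tau<1$ and consider the elliptic
curve $E=\C^*/\tau^{\Z}$. For $\mu\in\C^*$, let
$$P_\mu=(\C\times\C^*)/\bigl((x,u)\sim(\mu x,\tau u)\bigr).$$
This is a line bundle of degree zero on $E$. Its sections are the
holomorphic functions $s$ on $\C^*$ with $s(\tau u)=\mu s(u)$. By the
Laurent expansion, a non-zero section exists only if $\mu\in\tau^{\Z}$.
Therefore
\begin{equation}\label{eq-acyclic}
H^0(E,P_\mu)=H^1(E,P_\mu)=0\quad
\text{for every algebraic number }\mu\neq0,1.
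\end{equation}
In particular, $\eta=P_{-1}$ has order two. We put
$$Z=(T\times\C^*)/\bigl((x,u)\sim(gx,\tau u)\bigr).$$
Then $Z\to\PP^1\times E$ is a family of tori. Its bundles are
\begin{equation}\label{eq-split}
\cF=\bigoplus_\lambda\cF_\lambda\boxtimes P_\lambda,\qquad
\cQ=\bigoplus_\lambda\cQ_\lambda\boxtimes P_\lambda,
\end{equation}
so that $\det\cQ=\cO_{\PP^1}(2)\boxtimes\eta$. Since $\chi(1)$ is even,
$g$ fixes a non-zero element of $\frac12\Gamma_0/\Gamma_0$. Thus $Z$ has
a section of order two.
\end{say}

\begin{defn}\label{def-Z}
Let $Y$ be a projective manifold and let
$\varphi=(\varphi_1,\dots,\varphi_r):Y\to(\PP^1)^r$ be a morphism, where
$r\geq1$. We put
$$Z_\varphi=Y\times_{(\PP^1)^r}Z^r,\qquad
H_\varphi=\sum_{k=1}^r\varphi_k^*\cO_{\PP^1}(1).$$
\end{defn}

The natural map $f:Z_\varphi\to Y\times E^r$ is a family of tori of
dimension $3r$ with a section of order two. It satisfies
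\begin{equation}\label{eq-KZ}
\det\cQ=(2H_\varphi)\boxtimes\eta^{\boxtimes r},\qquad
K_{Z_\varphi}=f^*\bigl((K_Y-2H_\varphi)\boxtimes
\eta^{\boxtimes r}\bigr).
\end{equation}
The following theorem is the key result of this paper.

\begin{thm}\label{thm-ddbar}
The manifold $Z_\varphi$ satisfies the $\ddb$-lemma, and
$b(Z_\varphi)=2^r\,b(Y\times E^r)$.
\end{thm}

\begin{proof}
We put $S=Y\times E^r$ and fix a K\"ahler metric on $S$. Let
$\cH_S^{p,q}$ be the space of harmonic $(p,q)$-forms. Let $\Theta_k$ be
the pull-back of the fiber volume form of the $k$-th copy of $Z$. For
$I\subset\{1,\dots,r\}$, we put $\Theta_I=\bigwedge_{k\in I}\Theta_k$.
We will apply Lemma \ref{criterion} to
$$\cH^{p,q}=\sum_If^*\cH_S^{p-3|I|,\,q-3|I|}\wedge\Theta_I.$$
These forms are closed and of type $(p,q)$, and condition (1) of the
lemma holds.

Assume that $\sum_If^*a_I\wedge\Theta_I$ is exact, where the $a_I$ are
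harmonic. We fix $J$, multiply by $\Theta_{J^c}$, and integrate along
the fibers of $f$. The term with index $I$ is zero if $I$ meets $J^c$.
Its fiber integral is zero if $I\subsetneq J$, because its vertical
degree is too small. So the result is $a_J$. Thus $a_J$ is exact and
harmonic, that is, $a_J=0$. This proves condition (2), together with
\begin{equation}\label{eq-dimH}
\dim\cH^{p,q}=\sum_Ih^{p-3|I|,\,q-3|I|}(S).
\end{equation}

For condition (3), we use Lemma \ref{bound}. By \eqref{eq-split}, the
bundle $\bigwedge^b\cQ^*\otimes\bigwedge^j\cF^*$ is a direct sum of line
bundles. A summand is obtained by selecting, for each $k$, some of the
six line bundles
$$(\cQ_\lambda\boxtimes P_\lambda)^*,\quad
(\cF_\lambda\boxtimes P_\lambda)^*\qquad
(\lambda=\alpha,\beta,\bar\beta)$$
which come from the $k$-th copy of $Z$. Therefore it has the form
$$\mathcal L\boxtimes P_{\mu_1}\boxtimes\dots\boxtimes P_{\mu_r},
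\qquad\mu_k^{-1}=\alpha^{a_k}\beta^{b_k}\bar\beta^{c_k},$$
where $\mathcal L$ is a line bundle on $Y$ and
$a_k,b_k,c_k\in\{0,1,2\}$.

Suppose that $\mu_k\neq1$ for some $k$. Since $\Omega^1_E$ is trivial,
\eqref{eq-acyclic} and the K\"unneth formula show that the tensor
product of this summand with any $\Omega^a_S$ has no cohomology.

Suppose that $\mu_k=1$ for every $k$. By Lemma \ref{unit}, each triple
$(a_k,b_k,c_k)$ is $(0,0,0)$ or $(2,2,2)$. So we have selected all six
line bundles for $k$ in some set $I$, and none for the other $k$. The
product of all six is trivial, since $\cF_\lambda\otimes\cQ_\lambda$ is
trivial and $(\alpha\beta\bar\beta)^2=1$. Hence the summand is $\cO_S$,
and it occurs for $b=j=3|I|$.

Thus Lemma \ref{bound} bounds $h^{p,q}(Z_\varphi)$ by the right-hand
side of \eqref{eq-dimH}. This is condition (3), and both assertions
follow from Lemma \ref{criterion}.
\end{proof}

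\begin{rem}
The sign of $\det A$ is essential in this proof. It removes the summands
with exponents $(1,1,1)$, one of which is the Hodge bundle $\det\cQ^*$.
The same sign is invisible in $2K_{Z_\varphi}$.
\end{rem}

The following example shows the negativity of the moduli part in the
simplest case.

\begin{ex}
Let $Y$ be a curve of genus two and let $\varphi:Y\to\PP^1$ be its
canonical map. The fibers of the submersion $Z_\varphi\to Y$ are
fourfolds with $2K=0$. By \eqref{eq-KZ}, the direct image of
$2K_{Z_\varphi/Y}$ is a line bundle of degree $-8$.
\end{ex}

\section{Failure of finite generation; nef and abundant case}
\label{sec-five}

To keep the dimension low, we make $E$ a part of the base of the Iitaka
fibration. We first carry out Zariski's construction (cf.~\cite{zariski})
on $\PP^1\times E$.

\begin{lem}\label{zariski}
There are a blow-up $\mu:S\to\PP^1\times E$ at finitely many distinct
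points and a line bundle $L_0$ on $S$ which is nef and big, not
semi-ample, and relatively ample for the projection $\rho:S\to\PP^1$.
\end{lem}

\begin{proof}
Let $C_0$ be a smooth very ample curve on $\PP^1\times E$. It dominates
$E$, so its genus is positive. We choose $2C_0^2$ distinct points
$p_i\in C_0$ such that the class
$$2C_0|_{C_0}-\sum p_i\in\operatorname{Pic}^0(C_0)$$
is not torsion. This is possible because there are only countably many
torsion classes. Let $\mu$ be the blow-up at these points, let $e_i$ be
the exceptional curves, and let $C$ be the strict transform of $C_0$. We
put
$$L_0=\mu^*C_0+C=2\mu^*C_0-\sum e_i.$$
Then $L_0|_C$ has degree zero and is not torsion, so $L_0$ is not
semi-ample. Every irreducible curve other than $C$ has positive degree
with respect to $\mu^*C_0+C$. Hence $L_0$ is nef, and it is big since
$L_0^2=2C_0^2>0$. Finally, $C$ is not contained in a fiber of $\rho$, so
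$L_0$ is $\rho$-ample.
\end{proof}

\begin{say}[Choice of the branch divisor]\label{branch}
We put $H=\rho^*\cO_{\PP^1}(1)$, and we denote the pull-back of $\eta$
to $S$ by the same letter. We choose $k>0$ such that $kL_0-K_S+\eta$ is
$\rho$-very ample. Then we choose $d>0$ such that
\begin{equation}\label{eq-N}
N=kL_0-K_S+\eta+2dH
\end{equation}
is very ample. Let $D\in|2N|$ be a smooth curve and let $\pi:B\to S$ be
the associated double cover. We define $\psi:\PP^1\to\PP^1$ by
$\psi(z)=z^d$.
\end{say}

\begin{proof}[Proof of Theorem {\em\ref{main}}]
We first treat the case $n=5$, $\kappa=2$. By Theorem \ref{thm-ddbar},
the fivefold $Z_\psi\to\PP^1\times E$ satisfies the $\ddb$-lemma. Let
$V\to S$ be the pull-back of this family by $\mu$. Then $V$ is the
blow-up of $Z_\psi$ along the fibers over the points $p_i$. These fibers
are complex tori, so $V$ satisfies the $\ddb$-lemma by \ref{known} (1).

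The family $V\to S$ has a section of order two, and $\det\cQ=2dH+\eta$
by \eqref{eq-KZ}. Hence \eqref{eq-N} gives
$$K_S+N-\det\cQ=kL_0.$$
By Proposition \ref{logtr}, we obtain a balanced $\ddb$-manifold $X$ of
dimension five and a map $h:X\to S$ with
$$h_*\cO_X=\cO_S,\qquad 2K_X=h^*(2kL_0).$$
It follows that $K_X$ is nef and that
$$R(X,2K_X)\simeq R(S,2kL_0).$$
So $\kappa(X)=2$, and $\nu(X,K_X)=2$ by Proposition \ref{logtr} (2).
Since all sections of the multiples of $2K_X$ come from $S$, the bundle
$K_X$ is not semi-ample. By \ref{known} (4) and (5), the ring $R(X,K_X)$
is not finitely generated.

In the general case, we take a curve $C'$ of genus two and replace $X$
by
$$X\times(C')^{\kappa-2}\times E^{n-3-\kappa}.$$
This is a balanced $\ddb$-manifold of dimension $n$ by \ref{known} (2)
and (3). Its map to $S\times(C')^{\kappa-2}$ has connected fibers and is
injective on cohomology. Twice its canonical bundle is the pull-back of
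a nef and big line bundle which is not semi-ample. Therefore the same
argument gives (b), (c), and (d).
\end{proof}

\section{An example with the cohomology of a projective manifold}
\label{sec-six}

For $r=1$, Theorem \ref{thm-ddbar} says that $Z_\varphi$ has the Betti
numbers of the product of $Y\times E$ with a six-dimensional sphere.
After we blow up the zero section, its cohomology becomes that of a
$\PP^3$-bundle.

\begin{prop}\label{projective}
Let $Y$ be a projective manifold, let $\varphi:Y\to\PP^1$ be a morphism,
and put $W=Y\times E$. Let $X$ be the blow-up of $Z_\varphi$ along the
zero section of $Z_\varphi\to W$, and put
$P=\PP_W(\cQ^*\oplus\cO_W)$. Then $X$ is a balanced $\ddb$-manifold.
Moreover, there is an isomorphism of graded algebras
$H^*(P,\Q)\simeq H^*(X,\Q)$ which preserves the Hodge decompositions and
the integrals of top degree classes.
\end{prop}

\begin{proof}
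The zero section is projective. So the first assertion follows from
Theorem \ref{thm-ddbar}, Lemma \ref{balanced}, and \ref{known} (1), (2).

We put $c_i=c_i(\cQ)$ and omit pull-backs from $W$. Let
$j:G=\PP_W(\cQ)\to X$ be the exceptional divisor, let $e\in H^2(X,\Q)$
be its class, and put $\xi=c_1(\cO_G(1))$. Then $j^*e=-\xi$, so
$j_*(\xi^i)=(-1)^ie^{i+1}$. If we apply $j_*$ to
$$\xi^3+c_1\xi^2+c_2\xi+c_3=0,$$
then we obtain
$$e^4-c_1e^3+c_2e^2-c_3e=0.$$
On the other hand, for $\zeta=c_1(\cO_P(1))$, we have
$$H^*(P,\Q)=H^*(W,\Q)[\zeta]/(\zeta^4-c_1\zeta^3+c_2\zeta^2-c_3\zeta).$$
Hence $\zeta\mapsto e$ defines a homomorphism of $H^*(W,\Q)$-algebras
$$\Phi:H^*(P,\Q)\to H^*(X,\Q).$$

Let $u:X\to W$ be the projection. We have $u_*(e^i)=0$ for $i\leq2$ by
degree, and $u_*(e^3)=u_*j_*(\xi^2)=1$. Assume that
$\sum_{i=0}^3a_ie^i=0$ with $a_i\in H^*(W,\Q)$. We multiply by
$1,e,e^2,e^3$ in turn and apply $u_*$. This gives $a_3=0$, $a_2=0$,
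$a_1=0$, and $a_0=0$. So $\Phi$ is injective. By the blow-up formula and
Theorem \ref{thm-ddbar},
$$b(X)=b(Z_\varphi)+2b(W)=4b(W)=b(P).$$
Thus $\Phi$ is bijective. It preserves the Hodge decompositions because
$\zeta$ and $e$ have type $(1,1)$. Finally,
$$\int_Pa\,\zeta^3=\int_Wa=\int_Xa\,e^3$$
for every class $a$ of top degree on $W$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{cohom}}]
We apply Proposition \ref{projective} to the surface $Y=B$ of
\ref{branch} and to $\varphi=\psi\circ\rho\circ\pi$. Then $X$ and $P$
have dimension six, and (a) holds. Since $K_B=\pi^*(K_S+N)$ and
$H_\varphi=\pi^*(dH)$, formula \eqref{eq-N} gives
$$2(K_B-2H_\varphi)=\pi^*(2kL_0).$$
A blow-up does not change the canonical ring. Hence \eqref{eq-KZ} gives
$$R(X,2K_X)\simeq R(B,2k\,\pi^*L_0).$$
The bundle $\pi^*L_0$ is nef and big. It is not semi-ample, since
otherwise taking norms of sections would show that $L_0$ is. So (b)
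follows from \ref{known} (4) and (5).
\end{proof}

\begin{rem}
The image under $\Phi$ of an ample class of $P$ is a rational
$(1,1)$-class on $X$ which satisfies the hard Lefschetz theorem and the
Hodge--Riemann relations in every degree.
\end{rem}

\section{Arbitrary section rings}\label{sec-all}

In our construction, the negative of the moduli part is a sum of free
pencils. The next lemma shows that such a sum can be made ample on a
birational model.

\begin{lem}\label{pencils}
Let $Y$ be a projective manifold of dimension $n\geq1$. Then there are a
projective manifold $Y'$, a birational morphism $Y'\to Y$, and a finite
morphism $Y'\to(\PP^1)^n$.
\end{lem}

\begin{proof}
We take a very ample line bundle $\cO_Y(1)$ and put
$U=H^0(Y,\cO_Y(n))$. For a general element
$(s_1,s_1',\dots,s_n,s_n')\in U^{2n}$, we define
$Y'\subset Y\times(\PP^1)^n$ by the equations
$$z_{k,0}\,s_k(y)+z_{k,1}\,s_k'(y)=0\qquad(1\leq k\leq n).$$
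By Bertini's theorem, $Y'$ is smooth of pure dimension $n$. The set of
points of $Y$ at which exactly $c$ of the pairs $(s_k,s_k')$ vanish has
codimension at least $2c$, and the fibers of $Y'\to Y$ over it are
$(\PP^1)^c$. Hence $Y'$ is irreducible and $Y'\to Y$ is birational.

Let $\Sigma\subset U^n$ be the closed set of tuples whose common zero
locus has positive dimension. For such a tuple, there is $k\leq n$ such
that the first $k-1$ sections meet properly and the $k$-th section
vanishes on a component of their intersection. This component has
positive dimension, and any $n+1$ distinct points impose independent
conditions on $U$. So $\Sigma$ has codimension at least $n+1$. For a
fixed $z\in(\PP^1)^n$, the map
$$U^{2n}\to U^n,\qquad
(s_k,s_k')_k\mapsto(z_{k,0}s_k+z_{k,1}s_k')_k$$
is linear and surjective. Thus the elements of $U^{2n}$ for which the
fiber of $Y'$ over $z$ is infinite form a set of codimension at least
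$n+1$. Since $z$ moves in a variety of dimension $n$, a general element
gives finite fibers over all $z$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{universal}}]
A birational pull-back does not change $R(Y,L)$. So, by Lemma
\ref{pencils}, we may assume that there is a finite morphism
$\varphi:Y\to(\PP^1)^n$. Then $H_\varphi$ is ample. After composing each
$\varphi_k$ with $z\mapsto z^d$ for $d\gg0$, we may assume that
$$N=L-K_Y+2H_\varphi$$
is very ample. Let $Y_1\to Y$ be the double cover branched along a
smooth member of $|2N|$.

We apply Proposition \ref{logtr} to the family
$Z_\varphi\to Y\times E^n$ and the double cover
$Y_1\times E^n\to Y\times E^n$. By Theorem \ref{thm-ddbar}, we obtain a
balanced $\ddb$-manifold $X$ of dimension $n+n+3n=5n$. By \eqref{eq-KZ},
$$K_{Y\times E^n}+N-\det\cQ=L\boxtimes\eta^{\boxtimes n}.$$
Therefore $R(X,2K_X)\simeq R(Y,2L)$.

It remains to treat odd degrees. The \'etale double cover of $X$ in
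Proposition \ref{logtr} is a family of tori over $Y_1\times E^n$. By
\eqref{eq-canonical}, its canonical bundle is the pull-back of
$L\boxtimes\eta^{\boxtimes n}$. Since $H^0(E,\eta)=0$, the odd multiples
of this bundle have no sections. Hence $H^0(X,mK_X)=0$ for every odd
$m$.
\end{proof}

\end{document}
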